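\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Finiteness of relative equilibria of two rigid bodies: the planar case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the analogue of Smale's sixth problem for two gravitating rigid bodies in the plane, each made of finitely many point masses. We prove that there are only finitely many relative equilibria of any given non-zero angular velocity, provided that neither body has a mass at its own center of mass. If the two shapes satisfy an explicit non-resonance condition, the conclusion holds for all positive masses. The proofs analyze the non-Archimedean absolute values on the function field of a hypothetical curve of equilibria.
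\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{relative equilibrium} of a gravitating system is a motion in which the whole system rotates uniformly about its center of mass. Smale's sixth problem \cite{Smale} asks whether $n$ point masses in the plane have only finitely many relative equilibria, up to the obvious symmetries. Its difficulty lies in the demand that the answer be given for \emph{all} positive masses.

The same question arises for extended bodies, and there it is non-trivial already for two of them. In the \emph{full two-body problem}, which is used to model binary asteroids, the mutual potential depends on the relative orientation of the bodies as well as on their relative position (see \cite{Maciejewski} and \cite{Scheeres}). If each body is a rigid cloud of point masses, the equations for a relative equilibrium are algebraic, but the number of square roots in them grows with the size of the clouds. So no single elimination can treat all bodies.

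In this article we answer the finiteness question for the planar full two-body problem, for clouds of any size, outside one explicit exceptional situation (see Theorems \ref{thm_hollow} and \ref{thm_nonres}). In particular, the answer is affirmative for all positive masses whenever both bodies are dumbbells, triangles, or the vertex sets of convex polygons (see Corollary \ref{cor_convex}). The case that we leave undecided is described in Section \ref{section_limits}.

The article is organized as follows. Section \ref{section_overview} reviews earlier work and states the results. In Section \ref{section_equations} we complexify the equations, and Section \ref{section_reminder} collects what we need about absolute values. The estimates at the ends of a curve of equilibria occupy Section \ref{section_ends}, and in Section \ref{section_proofs} we deduce the main results from them. Section \ref{section_examples} contains examples.

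\section{Overview and statement of the main results}\label{section_overview}

\subsection{Historical background: point masses and rigid bodies}

\subsubsection{} For four point masses, finiteness was proved by Hampton and Moeckel \cite{HM}. They exclude curves of complex solutions by excluding Puiseux series solutions, which is a tropical method. Albouy and Kaloshin \cite{AK} proved finiteness for five point masses outside an explicit set of masses of codimension two, by following a complex curve of solutions to its singular ends. Roberts \cite{Roberts} showed that finiteness can fail if a negative mass is allowed. The restricted four-body problem is treated in \cite{KRS}.

\subsubsection{} For two rigid bodies in space, Moeckel \cite{Moeckel} gives lower bounds for the number of relative equilibria of large angular momentum, and determines that number in the limit where the angular momentum tends to infinity. In this regime the bodies are far apart and the potential is governed by its first multipole terms. We are not aware of an earlier finiteness theorem that covers clouds of arbitrary size at all rates of rotation.

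\subsection{Two finiteness theorems}

A \emph{shape} is a finite subset of $\C$ with at least two elements. A \emph{rigid body} is a shape with a positive mass attached to each of its points. Throughout, $A$ is a rigid body with points $a_1,\ldots,a_p$ and masses $m_1,\ldots,m_p$, and $B$ is a rigid body with points $b_1,\ldots,b_q$ and masses $n_1,\ldots,n_q$. The bodies move in a common plane without collisions. Each point of $A$ attracts each point of $B$ by Newton's law. Relative equilibria are counted up to rotation.

\begin{definition}
A rigid body is \emph{hollow} if its center of mass is not one of its points.
\end{definition}

\begin{theorem}\label{thm_hollow}
If $A$ and $B$ are hollow, then for every $\omega\neq 0$ there are only finitely many relative equilibria with angular velocity $\omega$.
\end{theorem}

For a fixed shape, the masses that do not give a hollow body lie in finitely many linear subspaces. These have codimension two, or codimension one if the shape is collinear. For most pairs of shapes even these masses are harmless. Set
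\begin{equation*}
D=\Big\{\frac{a_i-a_k}{b_j-b_l}\ \Big\vert\ i\neq k,\ j\neq l\Big\}\subseteq\C^\ast \ .
\end{equation*}

\begin{definition}
The shapes of $A$ and $B$ are \emph{resonant} if at least one of the following holds:
\begin{enumerate}[(R1)]
\item Some map $\zeta\mapsto c+d\zeta$ with $c\in\C$ and $d\in\C^\ast$ sends three points of $B$ to points of $A$.
\item There are $d,d'\in D$, not necessarily distinct, with $d\,\overline{d'}=1$.
\end{enumerate}
\end{definition}

Resonance does not involve the masses. The resonant pairs of shapes lie in a proper real algebraic subset of $\C^{p}\times\C^{q}$.

\begin{theorem}\label{thm_nonres}
If the shapes of $A$ and $B$ are not resonant, then for all positive masses and every $\omega\in\R$ there are only finitely many relative equilibria with angular velocity $\omega$.
\end{theorem}

\begin{corollary}\label{cor_bound}
Suppose that $A$ and $B$ are hollow, or that their shapes are not resonant.
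\begin{enumerate}[(i)]
\item For every $\omega\neq 0$ there are at most $5\cdot 9^{\,pq+3}$ relative equilibria with angular velocity $\omega$.
\item The relative equilibria with $\omega\neq0$ form a semialgebraic set of dimension at most one. For all but finitely many $L\in\R$, only finitely many relative equilibria have angular momentum $L$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor_convex}
Suppose that every point of either body is a vertex of the convex hull of that body. Then for all positive masses and every $\omega\neq0$ there are only finitely many relative equilibria with angular velocity $\omega$.
\end{corollary}

\subsection{The main idea of the proof}

Relative equilibria are the critical points of a positive function $F$. If there are infinitely many, they fill out an algebraic curve on which $F$ is constant. Following \cite{AK}, we complexify the plane so that each squared distance factors as a product $z_ew_e$. In the spirit of \cite{HM}, we then look at the orders of magnitude of these factors at the places of the curve.

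Rigidity imposes a simple pattern on these orders. At a place where the relative orientation $\lambda$ has a pole, small factors $z_e$ can only involve one point of $B$, and small factors $w_e$ can only involve one point of $A$. This leaves too little room for cancellation, and we show that all inverse distances stay bounded there. If the bodies are hollow, the inverse distances even tend to zero, and so does $F$. This contradicts the positivity of $F$. At the places where $\lambda$ is a unit, cancellation is possible, but only for resonant shapes.

\subsection{Complements and limitations}\label{section_limits}

\subsubsection{} Our results fall short of a complete answer in one situation: the shapes are resonant and, at the same time, at least one body has a mass at its center of mass. We know of no continuum in this case, but we cannot exclude one. We also do not decide whether the finite exceptional set of angular momenta in Corollary \ref{cor_bound} is empty, and we make no claim about motions in space.

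\subsubsection{} We have excluded bodies that consist of a single point, since they have no orientation. If exactly one of the two bodies is a point, finiteness for every $\omega\neq0$ follows from Proposition \ref{prop_fixed} below, with no further hypothesis.

\section{Rigid bodies and their relative equilibria}\label{section_equations}

\subsection{The augmented potential}

Choose the coordinates on each body so that $\sum m_ia_i=\sum n_jb_j=0$. Then $A$ is hollow if and only if all $a_i$ are non-zero, and likewise for $B$. Write $M_A$ and $M_B$ for the total masses, and set $\mu=M_AM_B/(M_A+M_B)$.

In the frame of $A$, the points of $B$ are at $\xi+\lambda b_j$, where $\xi\in\C$ and $\lambda=e^{i\theta}$. We call a pair $e=(i,j)$ an \emph{entry}, with \emph{row} $i$ and \emph{column} $j$, and we set
\begin{equation*}
\mu_e=m_in_j\ ,\qquad r_e=\vert\xi+\lambda b_j-a_i\vert\ ,\qquad U=\sum_e\frac{\mu_e}{r_e}\ .
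\end{equation*}
The configuration space is the set of $(\xi,\lambda)$ at which all $r_e$ are positive.

\begin{lemma}\label{lemma_critical}
Put $\kappa=\mu\omega^2$. The relative equilibria with angular velocity $\omega$ correspond to the critical points of
\begin{equation*}
F(\xi,\lambda)=U(\xi,\lambda)+\tfrac{\kappa}{2}\vert\xi\vert^2 \ .
\end{equation*}
\end{lemma}

\begin{proof}
The total force on $B$ is $\nabla_\xi U$. The center of $B$ is at $\mu\xi/M_B$ relative to the common center of mass. So Newton's law for the two centers reads $\nabla_\xi U=-\kappa\xi$. Each body spins at a constant rate if and only if the torque about its own center vanishes. For $B$ this says $\partial U/\partial\theta=0$. The condition for $A$ then follows, because the mutual forces have total torque zero and their resultant on $B$ is a multiple of $\xi$.
\end{proof}

\subsection{Complexification}

Let $K$ be a field containing $\C$. Given $z,w\in K$ and $\lambda\in K^\ast$, define for $e=(i,j)$
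\begin{equation*}
z_e=z+\lambda b_j-a_i\qquad\text{and}\qquad w_e=w+\lambda^{-1}\bar b_j-\bar a_i\ .
\end{equation*}
Suppose we are also given $r_e\in K^\ast$ with $r_e^2=z_ew_e$, and put
\begin{equation*}
x_e=\frac{\mu_e}{r_e}\ ,\qquad P_e=\frac{x_e}{z_e}\ ,\qquad Q_e=\frac{x_e}{w_e}\ ,\qquad F=\sum_ex_e+\frac{\kappa}{2}zw\ .
\end{equation*}

\begin{definition}
The tuple $(z,w,\lambda,(r_e))$ is a \emph{$K$-valued equilibrium} if it satisfies the \emph{force equations}
\begin{equation}\label{eq_force}
\kappa w=\sum_eP_e\ ,\qquad \kappa z=\sum_eQ_e
\end{equation}
and the \emph{torque equation}
\begin{equation}\label{eq_torque}
\sum_{e=(i,j)}\big(\lambda b_jP_e-\lambda^{-1}\bar b_jQ_e\big)=0\ .
\end{equation}
\end{definition}

These equations express the vanishing of $\partial F/\partial z$, $\partial F/\partial w$, and $\partial F/\partial\lambda$. So every critical point $(\xi,\lambda)$ gives a $\C$-valued equilibrium with $z=\xi$, $w=\bar\xi$, and $r_e>0$.

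\begin{lemma}\label{lemma_arc}
If $F$ has infinitely many critical points, then there is a non-constant real analytic arc of critical points along which the functions $z=\xi$, $w=\bar\xi$, $\lambda$, and $r_e$ generate a field $K$ of transcendence degree one over $\C$. These functions form a $K$-valued equilibrium, and $F\in K$ is a positive real constant.
\end{lemma}

\begin{proof}
The critical set is semialgebraic, and hence a finite union of Nash submanifolds, each Nash diffeomorphic to an open cube \cite[Proposition 2.9.10]{BCR}. If it is infinite, it contains a non-constant Nash arc. The listed functions are analytic on the parameter interval and algebraic over the parameter. So they generate a field of transcendence degree one, in which \eqref{eq_force} and \eqref{eq_torque} hold. The derivative of $F$ along the arc vanishes, and $F>0$ on the configuration space.
\end{proof}

\subsection{Two symmetries}\label{section_symmetries}

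The substitution
\begin{equation*}
\sigma\colon\quad (z,w,\lambda;\,a,b)\longmapsto(w,z,\lambda^{-1};\,\bar a,\bar b)
\end{equation*}
interchanges $z_e$ and $w_e$. It preserves \eqref{eq_force}, \eqref{eq_torque}, and $F$, as well as hollowness and resonance.

The substitution
\begin{equation*}
\tau\colon\quad (z,w,\lambda;\,a,b)\longmapsto(-\lambda w,-\lambda^{-1}z,\lambda;\,\bar b,\bar a)
\end{equation*}
interchanges the two bodies together with their masses. It turns rows into columns and replaces $(z_e,w_e)$ by $(-\lambda w_e,-\lambda^{-1}z_e)$. It preserves $\lambda$, $x_e$, $F$, the pair of equations \eqref{eq_force}, and the hypothesis that both bodies are hollow.

\section{Non-Archimedean absolute values -- a reminder}\label{section_reminder}

From now on $\vert\cdot\vert$ denotes a non-Archimedean absolute value on $K$ that is trivial on $\C$. Thus $\vert c\vert=1$ for $c\in\C^\ast$, and $\vert f+g\vert\leq\max(\vert f\vert,\vert g\vert)$, with equality if $\vert f\vert\neq\vert g\vert$. We write $f\sim g$ if $\vert f-g\vert<\vert g\vert$. If $c\in\C^\ast$ and $f\sim cf$, then $c=1$.

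Let $K$ be finitely generated of transcendence degree one over $\C$. It is the function field of a smooth projective curve, and every point of that curve defines such an absolute value by the order of vanishing. A non-constant rational function has a pole. Therefore:
\begin{equation}\label{eq_maximum}
\text{If $f\in K$ satisfies $\vert f\vert\leq1$ for all these absolute values, then $f\in\C$.}
\end{equation}

Given a $K$-valued equilibrium and an absolute value, we set
\begin{equation*}
X=\max_e\vert x_e\vert\ ,\qquad Z=\vert z\vert\ ,\qquad W=\vert w\vert\ ,
\end{equation*}
and we call an entry $e$ \emph{maximal} if $\vert x_e\vert=X$. Since $\vert z_ew_e\vert=\vert x_e\vert^{-2}$, a maximal entry satisfies
\begin{equation}\label{eq_maximal}
\vert P_e\vert=X^3\vert w_e\vert\qquad\text{and}\qquad\vert Q_e\vert=X^3\vert z_e\vert\ .
\end{equation}

\section{The ends of a curve of equilibria}\label{section_ends}

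In Sections \ref{section_unbounded} and \ref{section_unit} we fix a $K$-valued equilibrium and an absolute value on $K$ that is trivial on $\C$.

\subsection{Unbounded orientation}\label{section_unbounded}

Suppose that $R=\vert\lambda\vert>1$. For distinct entries $e$ and $f$ we have $\vert z_e-z_f\vert=1$ if they lie in the same column, and $\vert z_e-z_f\vert=R$ otherwise. Hence:
\begin{itemize}
\item all entries with $\vert z_e\vert<R$ lie in one column, and at most one entry has $\vert z_e\vert<1$;
\item all entries with $\vert w_e\vert<1$ lie in one row, as one sees by applying $\tau$.
\end{itemize}

\begin{proposition}\label{prop_bounded}
If $\vert\lambda\vert>1$ and $\vert F\vert\leq1$, then $X\leq1$.
\end{proposition}

\begin{proof}
Assume $X>1$, and let $e=(i,j)$ be a maximal entry.

\emph{Step 1: the maximal entry is unique.} Suppose that $\vert w_e\vert\geq1$. Then $W\leq\vert w_e\vert$ and $\vert z_e\vert<1$. Every other entry $f$ has $\vert z_f\vert\geq1$, and so $\vert P_f\vert\leq X$. By \eqref{eq_maximal} we have $\vert P_e\vert=X^3\vert w_e\vert>\max(X,W)$, which contradicts the first equation in \eqref{eq_force}.

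Hence $\vert w_e\vert<1$. Applying $\tau$ gives $\vert z_e\vert<R$. These two inequalities determine the row and the column of $e$, so $e$ is the only maximal entry. They also give $W\leq1$ and $Z\leq R$.

Since $\vert F\vert\leq1<X$, we conclude that $\kappa\neq0$ and
\begin{equation}\label{eq_energy}
\kappa zw\sim-2x_e\ .
\end{equation}
In particular $ZW=X$, and thus $Z\geq X>1$.

\emph{Step 2: we have $X=R$.} Suppose that $b_j=0$. Then $z-z_e=a_i$, so $z\sim z_e$ and $\vert z_e\vert=Z>1$. The other entries $f$ in column $j$ have $\vert z_f\vert=Z$, and the entries in the other columns have $\vert z_f\vert=R\geq Z$. Multiplying the first equation in \eqref{eq_force} by $z$, we find
\begin{equation*}
\kappa zw=\sum_fx_f\,\frac{z}{z_f}\sim x_e\ .
\end{equation*}
This is incompatible with \eqref{eq_energy}. So $b_j\neq0$, and $\vert z_e\vert<R$ forces $Z=R$. Applying $\tau$ gives $a_i\neq0$ and $W=1$. Therefore $X=ZW=R$.

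\emph{Step 3: we have $X^2=R$.} Now $\vert P_e\vert=R/\vert z_e\vert>1=W$. By \eqref{eq_force} some entry $f\neq e$ satisfies $\vert P_f\vert\geq\vert P_e\vert$. As $\vert x_f\vert<X$, this gives $\vert z_f\vert<\vert z_e\vert<R$. So $f$ lies in column $j$, and $\vert z_e\vert=\vert z_e-z_f\vert=1$. Applying $\tau$ gives $\vert w_e\vert=1/R$. Hence $X^2=\vert z_ew_e\vert^{-1}=R$.

Steps 2 and 3 contradict each other, since $R>1$.
\end{proof}

\begin{proposition}\label{prop_zero}
Suppose that $A$ and $B$ are hollow and that $\kappa\neq0$. If $\vert\lambda\vert>1$ and $\vert F\vert\leq1$, then $\vert F\vert<1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_bounded} we have $X\leq1$. Together with $\vert F\vert\leq 1$ this gives $ZW\leq1$.

Suppose that some entry has $\vert z_e\vert<R$. All $b_j$ are non-zero, so $Z=R$ and $W\leq1/R$. All $a_i$ are non-zero, so $\vert w_f\vert=1$ and $\vert Q_f\vert\leq1$ for every entry $f$. The second equation in \eqref{eq_force} then gives $Z\leq1$, a contradiction.

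Thus $\vert z_e\vert\geq R$ for all $e$. Applying $\tau$ gives $\vert w_e\vert\geq1$ for all $e$. It follows that $X\leq R^{-1/2}$, and \eqref{eq_force} yields $Z\leq R^{-1/2}$ and $W\leq R^{-3/2}$. So every term of $F$ has absolute value less than one.
\end{proof}

\subsection{Bounded orientation}\label{section_unit}

\begin{proposition}\label{prop_unit}
Suppose that the shapes of $A$ and $B$ are not resonant. If $\vert\lambda\vert=1$, then $X\leq1$.
\end{proposition}

\begin{proof}
Let $N_z$ be the set of entries with $\vert z_e\vert<1$, and $N_w$ the set of entries with $\vert w_e\vert<1$. If $(i,j)$ and $(k,l)$ are distinct elements of $N_z$, then
\begin{equation*}
\big\vert\lambda(b_j-b_l)-(a_i-a_k)\big\vert<1\ .
\end{equation*}
So $i\neq k$, $j\neq l$, and $\lambda\sim d$ for $d=(a_i-a_k)/(b_j-b_l)\in D$. There is at most one complex number $d$ with $\lambda\sim d$. Hence three elements of $N_z$ would imply (R1).

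In the same way, two elements of $N_w$ give $\lambda^{-1}\sim\overline{d'}$ for some $d'\in D$, and three would imply (R1). If $N_z$ and $N_w$ both had two elements, then (R2) would hold. After applying $\sigma$ if necessary, we may therefore assume that $N_z$ has at most two elements and that $N_w$ has at most one.

Assume $X>1$, and let $e$ be a maximal entry. For $f\notin N_w$ we have $\vert Q_f\vert\leq X$. Since $N_w$ has at most one element, the second equation in \eqref{eq_force} shows that
\begin{equation}\label{eq_Q}
\vert Q_f\vert\leq\max(X,Z)\qquad\text{for all }f\ .
\end{equation}
If $\vert z_e\vert\geq1$, then $Z\leq\vert z_e\vert$, and $\vert Q_e\vert=X^3\vert z_e\vert$ violates \eqref{eq_Q}. So $e\in N_z$ and $Z\leq1$. Now \eqref{eq_Q} says $\vert Q_f\vert\leq X$ for all $f$. For $f=e$ this gives $\vert w_e\vert\geq1$, and hence $W\leq\vert w_e\vert$.

For $f\notin N_z$ we have $\vert P_f\vert\leq X$. By \eqref{eq_force} and \eqref{eq_torque}, the two sums
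\begin{equation*}
\sum_{f\in N_z}P_f\qquad\text{and}\qquad\sum_{f=(k,l)\in N_z}b_lP_f
\end{equation*}
both have absolute value at most $\max(X,W)$. They have at most two terms, and the coefficients $b_l$ that occur are distinct complex numbers. Solving for $P_e$, we obtain $\vert P_e\vert\leq\max(X,W)$. But $\vert P_e\vert=X^3\vert w_e\vert>\max(X,W)$ by \eqref{eq_maximal}.
\end{proof}

\subsection{Constant orientation}

If the orientation does not vary, the problem reduces to that of one particle in a rotating field.

\begin{proposition}\label{prop_fixed}
Let $c_1,\ldots,c_N\in\C$ be distinct, with $N\geq2$, and let $\nu_1,\ldots,\nu_N$ and $\kappa$ be positive. Let $r_k(\xi)$ be the Euclidean distance from $\xi$ to $c_k$. Then the function
\begin{equation*}
G(\xi)=\sum_k\frac{\nu_k}{r_k(\xi)}+\frac{\kappa}{2}\,\xi\bar\xi
\end{equation*}
has only finitely many critical points.
\end{proposition}

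\begin{proof}
Suppose not. As in Lemma \ref{lemma_arc}, we obtain a non-constant arc of critical points and its function field $K$. It contains $z=\xi$, $w=\bar\xi$, and the $r_k$, and $G$ is constant along the arc. Put $z_k=z-c_k$, $w_k=w-\bar c_k$, and $x_k=\nu_k/r_k$. Then
\begin{equation*}
\kappa z=\sum_k\frac{x_k}{w_k}\qquad\text{and}\qquad\kappa w=\sum_k\frac{x_k}{z_k}\ .
\end{equation*}

We claim that $zw$ is constant. Consider an absolute value with $Z=\vert z\vert>1$. Then $\vert z_k\vert=Z$ and $\vert x_k/w_k\vert=Z^{-1/2}\vert w_k\vert^{-3/2}$ for all $k$. At most one index has $\vert w_k\vert<1$. The first equation shows that there is such an index and that it satisfies $\vert w_k\vert=1/Z$. Hence $\vert x_k\vert\leq1$ for all $k$. Since $G$ is constant, we get $\vert zw\vert\leq1$. The case $\vert w\vert>1$ is symmetric, and the remaining case is trivial. The claim follows from \eqref{eq_maximum}.

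So $zw=\rho^2$ for a real number $\rho$, and $\rho$ may be taken positive because the arc is not constant. In particular $z$ is transcendental over $\C$, and $u=\sum_kx_k$ is a constant. In $\C(z)$ we have
\begin{equation*}
r_k^2=\frac{(z-c_k)(\rho^2-\bar c_kz)}{z}\ .
\end{equation*}
If $c_k\neq0$, this function has a simple pole at $z=0$ and is not a square. The trace of $x_k$ from $K$ to $\C(z)$ therefore vanishes. If $c_k=0$, then $x_k=\nu_k/\rho$ is constant. Taking traces in $u=\sum_kx_k$ and dividing by the degree, we obtain
\begin{equation*}
u=\sum_{c_k=0}x_k\ ,\qquad\text{that is,}\qquad\sum_{c_k\neq0}x_k=0\ .
\end{equation*}
The last sum is not empty, since $N\geq2$, and its terms are positive along the arc. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{section_proofs}

\begin{proof}[Proof of Theorem \ref{thm_hollow}]
Suppose that there are infinitely many relative equilibria with angular velocity $\omega\neq0$. Take an arc and its field $K$ as in Lemma \ref{lemma_arc}.

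If $\lambda$ is constant along the arc, then $\xi$ is not. The arc then consists of critical points of the function in Proposition \ref{prop_fixed}. Here the $c_k$ are the distinct numbers among the $a_i-\lambda b_j$, and $\nu_k$ is the sum of the corresponding $\mu_e$. There are at least two such numbers, so this is impossible.

Thus $\lambda\notin\C$. By \eqref{eq_maximum} there is an absolute value on $K$ with $\vert\lambda\vert>1$. Since $F$ is a non-zero constant, we have $\vert F\vert=1$. This contradicts Proposition \ref{prop_zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonres}]
Suppose again that there are infinitely many relative equilibria, and take an arc and its field $K$ as in Lemma \ref{lemma_arc}. We have $X\leq1$ for every absolute value on $K$ that is trivial on $\C$. Indeed, this is Proposition \ref{prop_bounded} if $\vert\lambda\vert>1$, the same proposition after applying $\sigma$ if $\vert\lambda\vert<1$, and Proposition \ref{prop_unit} if $\vert\lambda\vert=1$.

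By \eqref{eq_maximum}, all distances $r_e$ are constant along the arc. Each point of $B$ then stays at fixed distances from $a_1$ and $a_2$. It lies in the intersection of two circles with distinct centers, so it does not move. As $B$ has at least two points, $\xi$ and $\lambda$ are constant. This contradicts the choice of the arc.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_bound}]
For (i), use as variables the real and imaginary parts of $\xi$ and $\lambda$, together with the $pq$ numbers $u_e=1/r_e$. Write $z_e=\xi+\lambda b_j-a_i$. The relative equilibria are the real solutions with all $u_e>0$ of
\begin{equation*}
\lambda\bar\lambda=1\ ,\qquad u_e^2z_e\bar z_e=1\ ,\qquad\kappa\xi=\sum_e\mu_eu_e^3z_e\ ,\qquad\sum_{e=(i,j)}\mu_eu_e^3\operatorname{Im}\big(\lambda b_j\bar z_e\big)=0\ .
\end{equation*}
No $u_e$ vanishes on the solution set, so the solutions with all $u_e>0$ form a union of connected components. By Theorems \ref{thm_hollow} and \ref{thm_nonres}, these components are points. A real algebraic subset of $\R^m$ defined by polynomials of degree at most $k$ has at most $k(2k-1)^{m-1}$ connected components \cite[Theorem 2]{Milnor}. Here $k=5$ and $m=pq+4$.

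For (ii), the relative equilibria with $\omega\neq0$ form a semialgebraic set whose fibers over the $\omega$-line are finite. So this set has dimension at most one. The angular momentum is the semialgebraic function $L=\omega(I_A+I_B+\mu\xi\bar\xi)$, where $I_A$ and $I_B$ are the moments of inertia of the bodies about their own centers. A semialgebraic function on a set of dimension at most one has only finitely many infinite fibers. Finally, the equilibria with $\omega=0$ contribute only to the value $L=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_convex}]
A convex combination of at least two distinct points with positive coefficients is never a vertex of their convex hull. So both bodies are hollow for all positive masses, and Theorem \ref{thm_hollow} applies.
\end{proof}

\section{Comparison of the two hypotheses}\label{section_examples}

Neither of the two theorems contains the other, as the following examples show.

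\begin{example}
Let $A$ and $B$ be the vertex sets of two regular polygons with the same number of vertices, carrying arbitrary positive masses. The shapes are resonant by (R1), so Theorem \ref{thm_nonres} does not apply. Corollary \ref{cor_convex} gives finiteness for every $\omega\neq0$.
\end{example}

\begin{example}
Let $A$ have the shape $\{-1,0,1\}$, with equal masses at $\pm1$, and let $B$ be a dumbbell of length $\beta$. The body $A$ is not hollow, so Theorem \ref{thm_hollow} does not apply. Condition (R1) fails because $B$ has only two points. Placing $B$ on the real axis, we have $D=\{\pm1/\beta,\pm2/\beta\}$, so (R2) holds exactly when $\beta\in\{1,\sqrt2,2\}$. For every other length, Theorem \ref{thm_nonres} gives finiteness for all masses of $B$ and all $\omega$. The three remaining lengths belong to the undecided case of Section \ref{section_limits}.
\end{example}

\end{document}
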